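\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Mil}{\mathsf{Mil}}
\newcommand{\Milm}{\mathsf{Mil}^{-}}
\newcommand{\cMil}{\mathsf{cMil}}
\newcommand{\CLC}{\mathsf{CLC}}
\newcommand{\RSP}{\mathrm{RSP}^{*}}
\newcommand{\LCo}{\mathrm{LCoProof}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\vs}{v_{\mathrm{s}}}
\newcommand{\lett}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Milner's System for Regular Expressions\\
       Is Equivalent to Its Coinductive Reformulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
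\maketitle

\begin{abstract}
Milner's proof system $\Mil$ for regular expressions modulo bisimilarity
consists of equational axioms and a fixed-point rule. Grabmayer showed that
this rule can be traded for cyclic proofs on process graphs with the layered
loop existence and elimination property LLEE: the resulting systems $\cMil_1$,
$\cMil$, and $\CLC$ have the same theorems as $\Mil$.

We give a short, self-contained proof of this theorem, with effective
transformations in both directions. To turn a cyclic proof into a derivation in
$\Mil$, we follow the elimination of its loops and maintain one equation per
vertex. For the converse, we use a single family of graphs, whose vertices are
words of subexpressions, to show that every inference of $\Mil$ already is an
instance of the coinductive rule.
\end{abstract}

\section{Introduction}

In Milner's process semantics \cite{Mil84} a regular expression, or `star
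expression', describes a finite-state process, and two expressions count as
equal if their processes are bisimilar. His proof system $\Mil$ for this
equality descends from Salomaa's system for language equality \cite{Sal66}. It
has an equational part $\Milm$, and a rule $\RSP$ that solves one guarded
equation $x = f\cdot x+g$. Since left-distributivity is not available, this
rule does not suffice for solving arbitrary systems of linear equations.
Grabmayer and Fokkink \cite{GF20} isolated a class of systems for which it does
suffice: those whose graphs can be dismantled loop by loop, as expressed by the
property LLEE.

Grabmayer \cite{Gra21b,Gra23} then showed that graphs with LLEE capture exactly
what $\RSP$ contributes to $\Mil$. Call two provable solutions of such a graph
a `coinductive proof' of the equation between their values at the start vertex.
The system $\cMil$ has, in place of $\RSP$, rules for using coinductive proofs
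from finitely many premises. In $\cMil_1$ there must be exactly one premise,
and $\CLC$ has the coinductive rules and nothing else. The main theorem of
\cite{Gra23} (Theorem~7.8 there) states that the four systems have the same
theorems:
\[
  \Mil \;\sim\; \cMil_1 \;\sim\; \cMil \;\sim\; \CLC .
\]
We prove this theorem from the definitions, and use no other result from the
literature. The proof rests on two observations.
\begin{itemize}
\item The elimination of a loop at a vertex $v$ can be mirrored in the equation
  for $v$: the deleted summands are absorbed into a single summand
  $\ell_v\cdot s(v)$, where $\ell_v$ does not depend on the solution $s$. When
  no cycle is left, the equations determine the solution.
\item Suppose that words are rewritten at their first letter $Y$, which is
  replaced by smaller letters, possibly followed by $Y$ itself. Then the
  resulting graph has LLEE. Every guarded equation $x=f\cdot x+g$ unfolds into
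  such a graph, and each of its solutions extends to the graph by multiplying
  out the words.
\end{itemize}

\paragraph{Relation with the original proof.}
The proof in \cite{Gra23} has three parts. For the passage from $\cMil$ to
$\Mil$ it defines two extraction functions by recursion over two orders that
are derived from a LLEE-witness, takes well-foundedness of these orders from
\cite{GF20}, and compares solutions with each of the functions (Lemmas~4.13,
6.5, 6.7). We replace this by one invariant, for which layeredness is
irrelevant. For the passage from $\Mil$ to $\cMil_1$ it uses a transition
system specification on `stacked star expressions', imports LLEE of the
generated graphs from a separate article \cite{Gra21a}, and verifies two
solutions separately (Theorem~4.18, Lemmas~4.19--4.21, 7.2). Here LLEE is
proved on the spot, and one line of calculation verifies both solutions at all
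non-terminating vertices. The third part, a transformation from $\cMil$ to
$\CLC$ (Lemma~5.11), is replaced by the case $f\equiv 0$ of the second.

\paragraph{Ideas taken from related and previous work.}
The expressions $t_w$ in Section~\ref{sec:toMil} correspond to the relative
extraction function of \cite{GF20,Gra23}, and collecting cycles in an
expression-labeled self-loop is the device of classical state elimination
\cite{BM63}. Lemma~\ref{lem:expand} is the familiar expansion of an expression
into Antimirov's partial derivatives \cite{Ant96}. That these are products of
subexpressions is well known (see also \cite{CZ02}), and Thiemann \cite{Thi17}
organizes derivatives as stacks. Reading a grammar as a transition system on
words is standard in process algebra \cite{BBK93}. From \cite{Gra21a,Gra23} we
take the use of empty steps for returning to the start of a loop, the idea of
getting a second solution by putting $e$ in the place of $f^*\cdot g$, and the
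idea of moving equational reasoning into the solution conditions. What we add
is the induction along the elimination run, and the word graphs with their
direct proof of LLEE.

We know of no proof of the theorem other than that in \cite{Gra21b,Gra23}. The
articles \cite{SRS21,ZL23,KS25} revisit the theory of LLEE for expressions
without $1$, and are concerned with completeness; where they solve graphs, in
\cite{SRS21,KS25}, they follow the extraction of \cite{GF20}. Completeness of
$\Mil$ \cite{Gra22} offers no shortcut, because its proof relies on the unique
solvability result of \cite{Gra23}.

\paragraph{Overview.}
Section~\ref{sec:prelim} recalls Milner's system and provable solutions.
Section~\ref{sec:LLEE} recalls LLEE and establishes it for word graphs.
Section~\ref{sec:coind} recalls the coinductive systems. The two
transformations follow in Sections~\ref{sec:toMil} and~\ref{sec:fromMil}, which
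ends with the main theorem, and Section~\ref{sec:concl} summarizes.

\section{Star expressions, Milner's proof system, and provable solutions}
\label{sec:prelim}

The concepts in this section are those of \cite[Section~2]{Gra23}. We fix a set
$A$ of actions. Throughout, $a$ ranges over $A$, and $\alpha$ over
$A\cup\{1\}$.

\begin{defi}[star expressions]
\emph{Star expressions} are generated by
$e ::= 0 \mid 1 \mid a \mid e+e \mid e\cdot e \mid e^*$. We write $\equiv$ for
syntactic identity. The expressions $1$ and $e^*$ \emph{terminate}, while $0$
and $a$ do not. A sum terminates if and only if one of its summands does, and a
product if and only if both of its factors do.
\end{defi}

\begin{defi}[the systems $\Milm$ and $\Mil$]
The system $\Milm$ has the rules of reflexivity, symmetry, transitivity, and
replacement in a context, and the axioms
\begin{align*}
 (e+f)+g &= e+(f+g), & (e\cdot f)\cdot g &= e\cdot(f\cdot g),
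   & 0\cdot e &= 0,\\
 e+f &= f+e, & (e+f)\cdot g &= e\cdot g+f\cdot g,
   & e^* &= 1+e\cdot e^*,\\
 e+e &= e, & 1\cdot e &= e,
   & e^* &= (1+e)^*,\\
 e+0 &= e, & e\cdot 1 &= e.
\end{align*}
The system $\Mil$ has in addition the rule
\[
  \frac{e = f\cdot e+g}{e = f^*\cdot g}\;\RSP
  \qquad\text{(if $f$ does not terminate).}
\]
We write $e=_{\Sys}f$ if a system $\Sys$ derives $e=f$, and $\Sys+\Gamma$ for
$\Sys$ with the equations in $\Gamma$ as further axioms. By
$\Sys_1\precsim\Sys_2$ we mean that all theorems of $\Sys_1$ are theorems of
$\Sys_2$, and by $\Sys_1\sim\Sys_2$ that the converse holds as well.
\end{defi}

Sums over finite sets are well-defined up to provability in $\Milm$, the empty
sum being $0$. For all such sums, including the empty one, we have
\begin{equation}\label{eq:distr}
  \Bigl(\sum_i e_i\cdot f_i\Bigr)\cdot g
  \;=_{\Milm}\; \sum_i e_i\cdot(f_i\cdot g).
\end{equation}

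\begin{defi}[1-charts, provable solutions]
A \emph{1-chart} consists of a finite set of vertices, a start vertex $\vs$, a
set of terminating vertices, and a finite set of transitions
$v\xrightarrow{\alpha}w$. A transition is \emph{proper} if its label is in $A$.
The 1-chart is \emph{weakly guarded} if every cycle contains a proper
transition. We put $T(v):=\{(\alpha,w)\mid v\xrightarrow{\alpha}w\}$, and we
let $\tau(v)$ be $1$ if $v$ is terminating, and $0$ otherwise.

For an extension $\Sys$ of $\Milm$, an \emph{$\Sys$-provable solution} is a map
$s$ from vertices to star expressions that satisfies, at every vertex $v$, the
\emph{solution condition}
\[
  s(v) \;=_{\Sys}\; \tau(v)+\sum_{(\alpha,w)\in T(v)}\alpha\cdot s(w).
\]
\end{defi}

\section{Layered loop existence and elimination, and word charts}
\label{sec:LLEE}

We first recall loop elimination from \cite[Section~4]{Gra23}.

\begin{defi}[loops]
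Let $U$ be a nonempty set of transitions from a vertex $v$ of a 1-chart.
Consider the sub-1-chart formed by all paths that begin with a transition in
$U$ and stop as soon as they return to $v$, if they ever do. Its \emph{body} is
the set of its vertices other than $v$. It is a \emph{loop at $v$} with
\emph{entry set} $U$ if:
\begin{itemize}
\item[(L1)] it has an infinite path from $v$;
\item[(L2)] all of its infinite paths from $v$ return to $v$;
\item[(L3)] no vertex of its body is terminating.
\end{itemize}
\end{defi}

Every transition from the body leads to the body or to $v$. By finiteness, (L2)
says that there is no cycle within the body.

\begin{defi}[LEE, guarded LLEE]
A loop is \emph{eliminated} by deleting its entry set, and then everything that
is unreachable from the start vertex. An \emph{elimination step} eliminates one
loop, or at once several loops that have disjoint entry sets and none of which
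starts in the body of another. A 1-chart has \emph{LEE} if some finite run of
elimination steps leads from it to a 1-chart without infinite paths. It is a
\emph{guarded LLEE-1-chart} if such a run can be chosen to be both
\begin{itemize}
\item \emph{layered}: no eliminated loop starts in the body of a loop that was
  eliminated earlier, and
\item \emph{guarded}: all transitions in the entry sets are proper.
\end{itemize}
(The record of such a run is called a guarded LLEE-witness in \cite{Gra23}.)
\end{defi}

All 1-charts that we will construct are of the following kind.

\begin{defi}[ranked grammars, word charts]\label{def:grammar}
Consider an alphabet in which every letter has a \emph{rank} in $\mathbb{N}$. A
word, possibly the empty word $\eps$, is \emph{below} a letter $Y$ if all of
its letters have smaller rank than $Y$. A \emph{ranked grammar} $P$ assigns to
every letter $Y$ a finite set $P(Y)$ of pairs, each of which is either
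\begin{itemize}
\item \emph{descending}: of the form $(\alpha,u)$ with $u$ below $Y$, or
\item \emph{repeating}: of the form $(a,uY)$ with $a\in A$ and $u$ below $Y$.
\end{itemize}
For every word $K$, a pair $(\alpha,w)\in P(Y)$ yields a transition
$YK\xrightarrow{\alpha}wK$, which we call descending or repeating accordingly.
The \emph{word chart} of a letter $X$ consists of the words that are reachable
from the start vertex $X$, with these transitions. Only $\eps$ is terminating.
\end{defi}

\begin{lem}\label{lem:word}
Every word chart is finite, weakly guarded, and a guarded LLEE-1-chart.
\end{lem}

\begin{proof}
Let $R(w)$ be the set of words that are reachable from $w$ in zero or more
steps. A transition only replaces the first letter, and does so by letters of
no greater rank. Hence:
\begin{itemize}
\item[$(*)$] Until it reaches $K$, a path from $uK$ visits only words $u'K$
  with $\eps\neq u'\in R(u)$. If $u$ is below a letter, then so are these words
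  $u'$.
\end{itemize}

\emph{Finiteness.} By $(*)$ we have $R(uK)\subseteq R(u)K\cup R(K)$. So $R(w)$
is finite if $R(Y)$ is finite for every letter $Y$ of $w$. Also by $(*)$,
\[
  R(Y)\;\subseteq\;\{Y\}\cup\bigcup_u\,\bigl(R(u)\cup R(u)Y\bigr),
\]
where $u$ ranges over the finitely many words below $Y$ for which $u$ or $uY$
occurs in $P(Y)$. Thus $R(Y)$ is finite, by induction on the rank of $Y$.

\emph{Cycles.} Read the ranks of the letters of a word from right to left. A
descending transition makes this sequence lexicographically smaller, where
proper prefixes count as smaller. So \emph{every cycle contains a repeating
transition}. As repeating transitions are proper, the word chart is weakly
guarded.

\emph{Elimination.} Visit each nonempty word of the chart once, in order of
nondecreasing rank of the first letter. On visiting $v=YK$, let $U$ be the set
of repeating transitions from $v$ in the current 1-chart (empty, if $v$ has
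been deleted). If some transition in $U$ lies on a cycle of the current
1-chart, eliminate the loop with entry set $U$; otherwise do nothing. In both
cases, no repeating transition from $v$ lies on a cycle from then on.

We have to check that in the first case $U$ does define a loop. The cycle, cut
at its first return to $v$ and repeated, gives (L1). By $(*)$, every body
vertex has the form $u'YK$ with $u'$ nonempty and below $Y$. This gives (L3),
and it shows that all body vertices were visited before $v$. So none of their
repeating transitions lies on a cycle. Hence there is no cycle within the body,
which is (L2).

At the end no repeating transition lies on a cycle. So no cycle, and no
infinite path, is left. The run is guarded because repeating transitions are
proper. It is layered because the body vertices of a loop have been visited
before that loop is eliminated, and are not visited again.
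\end{proof}

\section{Coinductive versions of Milner's system}
\label{sec:coind}

The following definitions are those of \cite[Section~5]{Gra23}.

\begin{defi}[coinductive proofs]
A \emph{coinductive proof of $e_1=e_2$ over $\Sys$} consists of a weakly
guarded 1-chart and two of its $\Sys$-provable solutions $s_1,s_2$ such that
$s_1(\vs)\equiv e_1$ and $s_2(\vs)\equiv e_2$. It is \emph{LLEE-witnessed} if
the 1-chart is a guarded LLEE-1-chart.
\end{defi}

\begin{defi}[the systems $\CLC$, $\cMil$, $\cMil_1$]
For $n\ge 0$, the rule
\[
  \frac{g_1=h_1\quad\cdots\quad g_n=h_n}{e_1=e_2}\;\LCo_n
\]
may be applied if there is a LLEE-witnessed coinductive proof of $e_1=e_2$ over
$\Milm+\Gamma$, where $\Gamma$ is the set of premises. The system $\CLC$ has
the rules $\LCo_n$ for all $n\ge0$, and no other rules or axioms. The system
$\cMil$ extends $\Milm$ by all of these rules, and $\cMil_1$ extends $\Milm$ by
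$\LCo_1$ only.
\end{defi}

In statements about effectiveness we take an instance of $\LCo_n$ to be given
together with its coinductive proof and with derivations of the solution
conditions.

\section{From coinductive proofs to derivations in Milner's system}
\label{sec:toMil}

In this section we show that the coinductive rules can be eliminated in favor
of $\RSP$. For this purpose we carry the solution conditions along a run of
loop elimination.

\begin{prop}\label{prop:unique}
Let $s_1,s_2$ be $\Mil$-provable solutions of a weakly guarded 1-chart $\Ch$
with LEE. Then $s_1(\vs)=_{\Mil}s_2(\vs)$.
\end{prop}

\begin{proof}
In this proof, $=$ between expressions means $=_{\Mil}$, and $s$ ranges over
$\{s_1,s_2\}$. Let $\Ch_0,\dots,\Ch_n$ be a run of elimination steps from
$\Ch_0:=\Ch$ to a 1-chart without infinite paths, and write $T_k(v)$ for the
set $T(v)$ in $\Ch_k$. We claim, for every $k\le n$, that for each vertex $v$
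of $\Ch_k$ there is a non-terminating expression $\ell_v$, \emph{the same for
both solutions}, such that
\begin{equation}\label{eq:inv}
  s(v)\;=\;\ell_v\cdot s(v)
     +\Bigl(\tau(v)+\sum_{(\alpha,w)\in T_k(v)}\alpha\cdot s(w)\Bigr).
\end{equation}
By $\RSP$ this equation entails
\begin{equation}\label{eq:solved}
  s(v)\;=\;\ell_v^*\cdot
     \Bigl(\tau(v)+\sum_{(\alpha,w)\in T_k(v)}\alpha\cdot s(w)\Bigr).
\end{equation}
The claim implies the proposition. Indeed, by \eqref{eq:solved} for $k=n$, the
two solutions are provably equal at a vertex if they are so at all of its
successors in $\Ch_n$. As $\Ch_n$ has no infinite path, well-founded induction
gives $s_1(\vs)=s_2(\vs)$.

For $k=0$ the claim holds with $\ell_v:=0$. Assume it for some $k<n$, and
consider a loop at $v$, with entry set $U\subseteq T_k(v)$, that is eliminated
from $\Ch_k$ in the next step. Since its body contains no cycle, we can define
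by recursion
\[
  t_v:=1,\qquad
  t_w:=\ell_w^*\cdot\sum_{(\alpha,u)\in T_k(w)}\alpha\cdot t_u
  \quad\text{for $w$ in the body.}
\]
By induction along this recursion, every vertex $w$ of the loop satisfies:
\begin{itemize}
\item[(a)] $s(w)=t_w\cdot s(v)$;
\item[(b)] if $t_w$ terminates, then $\Ch$ has a path from $w$ to $v$, possibly
  empty, with all labels $1$.
\end{itemize}
Both are clear for $v$ itself. For $w$ in the body, $\tau(w)$ is $0$ by (L3).
So \eqref{eq:solved}, the induction hypothesis, and \eqref{eq:distr} with
associativity give
\[
  s(w)\;=\;\ell_w^*\cdot\sum_{(\alpha,u)\in T_k(w)}\alpha\cdot(t_u\cdot s(v))
      \;=\;t_w\cdot s(v).
\]
Statement (b) follows because $t_w$ terminates only if $t_u$ terminates for
some $(1,u)\in T_k(w)$.

Now let $d:=\sum_{(\alpha,w)\in U}\alpha\cdot t_w$. This expression does not
terminate, for otherwise (b) would yield a cycle in $\Ch$ with all labels $1$.
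By (a) and \eqref{eq:distr},
\[
  \ell_v\cdot s(v)+\sum_{(\alpha,w)\in U}\alpha\cdot s(w)
  \;=\;(\ell_v+d)\cdot s(v).
\]
So \eqref{eq:inv} remains provable when we remove $U$ from $T_k(v)$ and replace
$\ell_v$ by $\ell_v+d$. If the step eliminates several loops, we compute all
their expressions $d$ in $\Ch_k$ first, and then make this replacement for each
of the disjoint entry sets. The deletion of unreachable vertices does not
affect the equations at the remaining ones. This proves the claim for $k+1$.
\end{proof}

\begin{thm}\label{thm:toMil}
$\cMil\precsim\Mil$, by an effective transformation of derivations.
\end{thm}

\begin{proof}
We use induction on derivations in $\cMil$. The axioms and rules of $\Milm$ are
kept. For an instance of $\LCo_n$, the induction hypothesis provides
derivations in $\Mil$ of its premises. We insert them wherever a premise is
used as an axiom for a solution condition. Then both solutions of the
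coinductive proof are $\Mil$-provable, and the proof of
Proposition~\ref{prop:unique} constructs a derivation of the conclusion in
$\Mil$. The elimination run that it needs can be found by finite search.
\end{proof}

\section{From derivations in Milner's system to coinductive proofs}
\label{sec:fromMil}

In this section we unfold a guarded equation $x=f\cdot x+g$ into a word chart.
We use one letter $\lett{e}$ for each star expression $e$, whose rank is the
size of $e$, and one extra letter $X$ for the unknown. Given an expression $x$,
the \emph{value} $[w]$ of a word $w$ is defined by
\[
  [\eps]:=1,\qquad [\lett{e}]:=e,\qquad [X]:=x,\qquad
  [YK]:=[Y]\cdot[K]\quad\text{for $K\neq\eps$}.
\]

\begin{exa}
For $f\equiv a^*\cdot b$ and $g\equiv c$, with actions $a,b,c$, the
construction below produces the following word chart.
\[
\begin{array}{l|l|l|l}
 \text{vertex} & \text{value} & \text{repeating transitions}
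   & \text{descending transitions}\\ \hline
 X & x & \xrightarrow{a}\lett{a^*}\lett{b}X,\quad \xrightarrow{b}X
   & \xrightarrow{1}\lett{c}\\
 \lett{a^*}\lett{b}X & a^*\cdot(b\cdot x)
   & \xrightarrow{a}\lett{a^*}\lett{b}X & \xrightarrow{1}\lett{b}X\\
 \lett{b}X & b\cdot x & & \xrightarrow{b}X\\
 \lett{c} & c & & \xrightarrow{c}\eps\\
 \eps & 1 & &
\end{array}
\]
The loop at $\lett{a^*}\lett{b}X$ is eliminated first, and then the loop at
$X$. The solution condition for the values amounts to $x=f\cdot x+g$ at $X$,
and at the other vertices it holds for every $x$.
\end{exa}

For a finite set $D$ of pairs $(\alpha,w)$ and a word $K$ we abbreviate
\[
  DK:=\{(\alpha,wK)\mid(\alpha,w)\in D\},\qquad
  \Sigma D:=\sum_{(\alpha,w)\in D}\alpha\cdot[w].
\]
The system $\Milm$ proves $\Sigma(D\cup D')=\Sigma D+\Sigma D'$ and
$[wK]=[w]\cdot[K]$. With \eqref{eq:distr} the latter gives
\begin{equation}\label{eq:append}
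  \Sigma(DK)\;=_{\Milm}\;(\Sigma D)\cdot[K].
\end{equation}
Let $o(e)$ be $1$ if $e$ terminates, and $0$ otherwise. We define finite sets
$D(e)$, in which all labels are proper and $X$ does not occur, by
\begin{gather*}
  D(0):=D(1):=\emptyset,\qquad D(a):=\{(a,\eps)\},\qquad
  D(e+f):=D(e)\cup D(f),\\
  D(e^*):=D(e)\lett{e^*},\qquad
  D(e\cdot f):=
  \begin{cases}
    D(e)\lett{f}\cup D(f) & \text{if $e$ terminates,}\\
    D(e)\lett{f} & \text{otherwise.}
  \end{cases}
\end{gather*}

\begin{lem}[expansion]\label{lem:expand}
Every word in $D(e)$ has the form $u$ or $u\lett{e}$ with $u$ below $\lett{e}$,
and $e=_{\Milm}o(e)+\Sigma D(e)$.
\end{lem}

\begin{proof}
All letters in $D(e)$ stand for subexpressions of $e$, and $\lett{e}$ itself is
introduced only by the clause for the star, as the last letter. This shows the
first statement.

We prove the equation by induction on $e$. It is immediate for $0$, $1$, $a$,
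and for sums. For a product, the hypothesis for $e$ and \eqref{eq:append} give
\[
  e\cdot f\;=\;(o(e)+\Sigma D(e))\cdot f
          \;=\;o(e)\cdot f+\Sigma(D(e)\lett{f}).
\]
If $e$ does not terminate, the first summand equals $0$, which is
$o(e\cdot f)$. Otherwise it equals $f$, and hence $o(f)+\Sigma D(f)$, where
$o(f)\equiv o(e\cdot f)$. For a star, let $d:=\Sigma D(e)$. By hypothesis $e=d$
or $e=1+d$, and so $e^*=d^*$ in both cases. Therefore, using \eqref{eq:append}
in the last step,
\[
  e^*\;=\;1+d\cdot d^*\;=\;1+d\cdot e^*\;=\;1+\Sigma(D(e)\lett{e^*}).
  \qedhere
\]
\end{proof}

\begin{prop}\label{prop:mimic}
Let $\Sys:=\Milm+\Gamma$ for a set $\Gamma$ of equations. Suppose that $f$ does
not terminate, and that $e_i=_{\Sys}f\cdot e_i+g$ for $i=1,2$. Then there is a
LLEE-witnessed coinductive proof of $e_1=e_2$ over $\Sys$.
\end{prop}

\begin{proof}
Give $X$ a rank greater than the sizes of $f$ and $g$, and put
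\[
  P(X):=D(f)X\cup\{(1,\lett{g})\},\qquad
  P(\lett{e}):=
  \begin{cases}
    D(e)\cup\{(1,\eps)\} & \text{if $e$ terminates,}\\
    D(e) & \text{otherwise.}
  \end{cases}
\]
This is a ranked grammar by Lemma~\ref{lem:expand}. By Lemma~\ref{lem:word},
the word chart of $X$ is weakly guarded and a guarded LLEE-1-chart.

Let the value $x$ of $X$ be either $e_1$ or $e_2$. Then
$[Y]=_{\Sys}\Sigma P(Y)$ holds for every letter $Y$. For a letter $\lett{e}$
this is Lemma~\ref{lem:expand}. For $X$ it follows from the assumption, that
lemma with $o(f)\equiv0$, and \eqref{eq:append}:
\[
  x\;=_{\Sys}\;f\cdot x+g\;=_{\Sys}\;(\Sigma D(f))\cdot[X]+1\cdot g
   \;=_{\Sys}\;\Sigma P(X).
\]
At a vertex $YK$ we have $T(YK)=P(Y)K$ and $\tau(YK)\equiv0$. So the solution
condition for the map $w\mapsto[w]$ follows from
\[
  [YK]\;=_{\Sys}\;[Y]\cdot[K]\;=_{\Sys}\;(\Sigma P(Y))\cdot[K]
      \;=_{\Sys}\;\Sigma(P(Y)K).
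\]
At $\eps$ the condition reads $1=1+0$. Hence the two choices of $x$ yield two
$\Sys$-provable solutions of the same word chart, and their values at the start
vertex $X$ are $e_1$ and $e_2$.
\end{proof}

\begin{thm}\label{thm:fromMil}
Every inference of $\Mil$ with $n$ premises, where axioms count as inferences
with no premises, is an instance of $\LCo_n$. Consequently
$\Mil\precsim\CLC$ and $\Mil\precsim\cMil_1$, by effective transformations of
derivations.
\end{thm}

\begin{proof}
Let $\Gamma$ be the set of premises of the inference, and $e_1=e_2$ its
conclusion. We check the assumptions of Proposition~\ref{prop:mimic}.

For an instance of $\RSP$, the premise is $e_1=f\cdot e_1+g$ with $f$
non-terminating, and $e_2\equiv f^*\cdot g$. The required equation for $e_2$
holds in $\Milm$, because
$f^*\cdot g=(1+f\cdot f^*)\cdot g=f\cdot(f^*\cdot g)+g$.

Every other inference belongs to $\Milm$, so that $\Milm+\Gamma$ proves
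$e_1=e_2$. Then it also proves $e_i=0\cdot e_i+e_2$ for $i=1,2$, and we take
$f:=0$ and $g:=e_2$.

Thus a derivation in $\Mil$ becomes one in $\CLC$ by relabeling all of its
inferences, and one in $\cMil_1$ by relabeling only the instances of $\RSP$.
The coinductive proofs for the side-conditions have been constructed
explicitly.
\end{proof}

Together the two transformations yield the main theorem.

\begin{thm}[Grabmayer]\label{thm:main}
$\Mil\sim\cMil_1\sim\cMil\sim\CLC$. Moreover, a derivation in any of these
systems can be transformed effectively into a derivation with the same
conclusion in any other.
\end{thm}

\begin{proof}
Both $\cMil_1$ and $\CLC$ are subsystems of $\cMil$. So
Theorems~\ref{thm:fromMil} and~\ref{thm:toMil} give
\[
  \Mil\precsim\cMil_1\precsim\cMil\precsim\Mil
  \qquad\text{and}\qquad
  \Mil\precsim\CLC\precsim\cMil\precsim\Mil,
\]
and each of these steps is effective.
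\end{proof}

\section{Summary and Conclusion}
\label{sec:concl}

We have reduced the equivalence of Milner's system with its coinductive
versions to two statements. Any two provable solutions of a weakly guarded
1-chart with LEE are equal in $\Mil$ at the start vertex
(Proposition~\ref{prop:unique}). Conversely, any two provable solutions of one
guarded equation extend to solutions of a common guarded LLEE-1-chart
(Proposition~\ref{prop:mimic}). The argument needs neither bisimulations, nor
the process interpretation of expressions, nor the existence of solutions for
arbitrary LLEE-1-charts. The results of \cite{Gra23} on those topics are of
independent interest, and we have not reproved them.

Two refinements can be read off from the proof. First, by
Theorem~\ref{thm:fromMil} the passage from $\Mil$ to $\CLC$ leaves the tree of
equations unchanged, and it uses only the rules $\LCo_n$ with $n\le2$. Second,
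Proposition~\ref{prop:unique} does not require the elimination run to be
layered or guarded. Hence Theorem~\ref{thm:main} remains true if the rules
$\LCo_n$ admit all coinductive proofs whose 1-charts have LEE. That layeredness
and guardedness are dispensable is indicated, without proof, in \cite{Gra23}
(Remark~4.11, and after Definition~5.1).

\end{document}
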